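# The Grafakos–Kalton theorem, one atom at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grafakos and Kalton proved that multilinear Calderón–Zygmund operators map $H^{p_1}\times\cdots\times H^{p_m}$ into $L^p$. We give a short proof. We put the atoms of all $m$ functions into one list, ordered by height, and insert them into the operator one at a time. Each increment involves one atom and $m-1$ bounded functions, so it can be estimated as in the linear theory. The $p$-triangle inequality then sums the increments. As a supplement, we find the exact number of kernel derivatives that the theorem requires.

## 1. Introduction

Let $K(y_0,\dots,y_m)$ be defined off the diagonal of $(\mathbb R^n)^{m+1}$. We say that $K$ is a *kernel of order $L$* if

$$
|\partial^\alpha K(y_0,\dots,y_m)|\le A_\alpha\Big(\sum_{k,l=0}^m|y_k-y_l|\Big)^{-mn-|\alpha|}\qquad\text{for all }|\alpha|\le L. \tag{1}
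$$

We then put $A=\sum_{|\alpha|\le L}A_\alpha$. Throughout, $T$ is an $m$-linear operator such that

$$
T(f_1,\dots,f_m)(x)=\int K(x,y_1,\dots,y_m)\prod_{j=1}^m f_j(y_j)\,dy \tag{2}
$$

whenever $f_j\in C_c^\infty$ and $x\notin\bigcap_j\operatorname{supp}f_j$. We assume that $T$ is bounded from $L^{q_1}\times\cdots\times L^{q_m}$ to $L^q$ with norm $B$, for some $1<q_1,\dots,q_m,q<\infty$ with $\sum_j1/q_j=1/q$. Fix

$$
0<p_1,\dots,p_m\le1,\qquad \frac1p=\sum_{j=1}^m\frac1{p_j},\qquad N=\lfloor n(1/p-1)\rfloor .
$$

The constants implied by $\lesssim$ depend only on $n,p_1,\dots,p_m$.

**Theorem 1** (Grafakos–Kalton [GK, Theorem 1.1]). *If $K$ is a kernel of order $N+1$, then*

$$
\|T(f_1,\dots,f_m)\|_p\lesssim(A+B)\prod_{j=1}^m\|f_j\|_{H^{p_j}}\qquad\text{for all } f_j\in H^{p_j}\cap L^{q_j}. \tag{3}
$$

*Consequently $T$ extends to a bounded operator $H^{p_1}\times\cdots\times H^{p_m}\to L^p$ with norm $\lesssim A+B$.*

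The hypothesis printed in [GK] says order $N$, but both the norm bound and the proof there use order $N+1$. Section 5 settles the printed version as well: it is true for $m\ge2$ and false for $m=1$.

### Previous proofs

The proof in [GK] expands $T(f_1,\dots,f_m)$ as a sum over all $m$-tuples of atoms. The coefficients of $f_j$ are controlled only in $\ell^{p_j}$, and $p<p_j$ when $m\ge2$, so the $p$-triangle inequality does not suffice for this sum. The proof uses three further ingredients:

1. pointwise estimates for each $m$-tuple of atoms, according to the relative sizes and positions of the supports;
2. the $L^2\times L^\infty\times\cdots\times L^\infty\to L^2$ bound from the Grafakos–Torres theory [GT];
3. the Grafakos–Kalton lemma, which bounds the $L^p$ norm of a sum of nonnegative functions supported on cubes in terms of their averages.

Grafakos and He [GH] justified the passage to infinite atomic sums. Grafakos, Nakamura, Nguyen and Sawano [GNNS] organized the first ingredient around the smallest cube and obtained bounds into $H^p$. Cruz-Uribe, Moen and Nguyen proved weighted versions and gave simpler proofs of the lemma [CMN1, CMN2]. The simplest earlier proof I know is the original scheme with these improvements. It still uses the $m$-fold expansion and all three ingredients.

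### What is new

The proof below uses neither the $m$-fold expansion nor any of the three ingredients. It also uses no interpolation, extrapolation or weights. Its one external input is the classical atomic decomposition, which is also the starting point of [GK]. The new step is the ordering argument of Section 4.

**Sections 2–4 contain the complete proof of Theorem 1**, including the limiting argument. Section 5 and the Appendix are supplements.

Two related ideas deserve credit. Estimates with all but one entry in $L^\infty$ have been used, together with complex interpolation, for multilinear Fourier multipliers [GMT, MT]. Cutting an $H^p$ function at successive heights is the mechanism of real interpolation between $H^p$ and $L^\infty$ [FRS]. No result from these papers is needed here.

## 2. Preliminaries

An *atom on a ball $D$* will mean a bounded function $a$, supported in the closed ball $D$, such that $\int x^\gamma a(x)\,dx=0$ for $|\gamma|\le N$. We do not normalize atoms. We write $\lambda D$ for the concentric dilate of $D$.

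**Atomic decomposition** (Coifman [C], Latter [L]). *Let $p\le r\le1<s<\infty$. Every $f\in H^r\cap L^s$ can be written as $f=\sum_{k\in\mathbb Z}\sum_i a_{k,i}$, with unconditional convergence in $L^s$, where $a_{k,i}$ is an atom on a ball $D_{k,i}$ and*

$$
\sum_i|a_{k,i}|\le C2^k\quad\text{for each }k,\qquad\quad \sum_{k,i}2^{kr}|D_{k,i}|\le C\|f\|_{H^r}^r. \tag{4}
$$

*Here $C=C(n,r,N)$.*

This is the textbook decomposition [S, Chapter III, §2, proof of Theorem 2], before its terms are normalized and renumbered. In that construction $|a_{k,i}|\le C2^k$. For fixed $k$, the $D_{k,i}$ are boundedly overlapping Whitney balls inside $\{\mathcal Mf>2^k\}$, where $\mathcal M$ is the grand maximal operator. This gives (4). It also gives $\sum_{k,i}|a_{k,i}|\le C\mathcal Mf\in L^s$, and hence convergence in $L^s$. These properties are recorded in [MSV, proof of Theorem 3.1 and Remark 3.3]; see also [R]. The Appendix shows directly that any finite sum of atoms can be regrouped in this form.

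We also note that (2) holds for bounded, compactly supported $f_j$, at almost every $x\notin\bigcap_j\operatorname{supp}f_j$. To see this, mollify the $f_j$. The left side converges in $L^q$. The right side converges at each such $x$, because $K(x,\cdot)$ is bounded near the product of the supports.

## 3. One atom

**Lemma 2.** *Let $K$ be a kernel of order $N+1$. Let $g_1,\dots,g_m$ be bounded and compactly supported, and suppose that one of them is an atom on $D$. Then*

$$
\|T(g_1,\dots,g_m)\|_p^p\lesssim(A+B)^p\,|D|\prod_{j=1}^m\|g_j\|_\infty^p .
$$

*Proof.* We may assume that the atom is $g_1$ and that $\|g_j\|_\infty=1$ for all $j$. Let $D$ have center $c$ and radius $\rho$. Write $g=(g_1,\dots,g_m)$ and $\sigma=\sum_{j\ge2}|x-y_j|$. By scaling,

$$
\int(t+\sigma)^{-mn-\lambda}\,dy_2\cdots dy_m=C_{m,n,\lambda}\,t^{-n-\lambda}\qquad(t>0,\ \lambda\ge0). \tag{5}
$$

*Outside $2D$.* Put $d=|x-c|$. Every point of $D$ is at distance at least $d/2$ from $x$. Since $g_1$ is an atom, we may subtract from $K$ in (2) its Taylor polynomial of degree $N$ in $y_1$ at $c$. By (1) and (5),

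$$
|T(g)(x)|\lesssim A\rho^{n+N+1}\int(d+\sigma)^{-mn-N-1}\,dy_2\cdots dy_m\lesssim A(\rho/d)^{n+N+1}.
$$

Since $p(n+N+1)>n$, it follows that $\int_{(2D)^c}|T(g)|^p\lesssim A^p|D|$.

*On $2D$.* Put $\tilde g_j=g_j\mathbf 1_{3D}$, so that $\tilde g_1=g_1$. By Hölder's inequality and the assumed bound for $T$,

$$
\int_{2D}|T(\tilde g)|^p\le|2D|^{1-p/q}\,\|T(\tilde g)\|_q^p\le B^p|3D|.
$$

What remains is

$$
T(g)-T(\tilde g)=\sum_{j=2}^mT(\tilde g_1,\dots,\tilde g_{j-1},\,g_j-\tilde g_j,\,g_{j+1},\dots,g_m).
$$

A point $x\in2D$ is at distance at least $\rho$ from the support of $g_j-\tilde g_j$. So (2) applies to each term, with $y_1\in D$ and $\sigma\ge\rho$ on the domain of integration. There $|K|\lesssim A(\rho+\sigma)^{-mn}$. By (5), each term is $\lesssim A|D|\rho^{-n}\lesssim A$ in absolute value. Hence $\int_{2D}|T(g)-T(\tilde g)|^p\lesssim A^p|D|$. ∎

## 4. Proof of Theorem 1

Normalize $\|f_j\|_{H^{p_j}}=1$, and decompose each $f_j$ as in Section 2, with $r=p_j$ and $s=q_j$. The finite partial sums converge to $f_j$ in $L^{q_j}$. Their images under $T$ therefore converge to $T(f_1,\dots,f_m)$ in $L^q$, and almost everywhere along a subsequence. By Fatou's lemma, it suffices to bound these images uniformly in $L^p$. So we replace each $f_j$ by a finite partial sum. Discarding atoms only decreases the left sides of (4).

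Give the atom $a_{k,i}$ of $f_j$ the *height* $2^{kp_j}$. Put the atoms of all $m$ functions into a single list $a_1,\dots,a_J$, with balls $D_\nu$ and heights

$$
h_1\le h_2\le\dots\le h_J .
$$

Let $f_j^\nu$ be the sum of those atoms among $a_1,\dots,a_\nu$ that come from $f_j$. Thus $f_j^0=0$ and $f_j^J=f_j$. The two parts of (4) give

$$
\|f_j^\nu\|_\infty\lesssim\sum_{k:\ 2^{kp_j}\le h_\nu}2^k\lesssim h_\nu^{1/p_j},\qquad\quad\sum_\nu h_\nu|D_\nu|\lesssim1. \tag{6}
$$

If $a_\nu$ comes from $f_j$, then $\|a_\nu\|_\infty\lesssim h_\nu^{1/p_j}$, and only the $j$th entry changes at step $\nu$:

$$
\Delta_\nu:=T(f_1^\nu,\dots,f_m^\nu)-T(f_1^{\nu-1},\dots,f_m^{\nu-1})=T(f_1^\nu,\dots,f_{j-1}^\nu,\,a_\nu,\,f_{j+1}^\nu,\dots,f_m^\nu).
$$

The product of the sup norms of these $m$ entries is $\lesssim h_\nu^{1/p_1+\dots+1/p_m}=h_\nu^{1/p}$. By the $p$-triangle inequality, Lemma 2 and (6),

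$$
\|T(f_1,\dots,f_m)\|_p^p\le\sum_\nu\|\Delta_\nu\|_p^p\lesssim(A+B)^p\sum_\nu h_\nu|D_\nu|\lesssim(A+B)^p .
$$

This proves (3). Since $H^{p_j}\cap L^{q_j}$ is dense in $H^{p_j}$ and $L^p$ is complete, $T$ has a unique bounded extension from these subspaces. ∎

## 5. Supplement: the exact order of the kernel

With the Hardy–Littlewood maximal theorem added, the same telescoping sum saves $(m-1)n$ derivatives. I have not seen the following refinement stated elsewhere.

**Theorem 3.** *Let $L=\lfloor n(1/p-m)\rfloor+1=N+1-(m-1)n$. The conclusion of Theorem 1 holds for kernels of order $L$. It can fail for kernels of order $L-1$.*

For $m\ge2$ we have $L\le N$, so order $N$ suffices. For $m=1$ we have $L-1=N$, so it does not.

*Proof of sufficiency.* The case $m=1$ is Theorem 1. Let $m\ge2$, and keep the notation of Section 4. The estimate on $2D$ in Lemma 2 used no derivatives of $K$. Hence $\sum_\nu\int_{2D_\nu}|\Delta_\nu|^p\lesssim(A+B)^p$ as before. It remains to bound

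$$
F=\sum_\nu|\Delta_\nu|\,\mathbf 1_{(2D_\nu)^c}.
$$

Let $M$ be the Hardy–Littlewood maximal operator, and put $\varepsilon=(n+L)/(m-1)$. In the notation of Lemma 2,

$$
(d+\sigma)^{-mn-L}\le\prod_{j\ge2}(d+|x-y_j|)^{-n-\varepsilon},\qquad \int\frac{|g_j(y)|\,dy}{(d+|x-y|)^{n+\varepsilon}}\lesssim d^{-\varepsilon}Mg_j(x).
$$

The second bound follows by summing over dyadic annuli. Subtracting the Taylor polynomial of degree $L-1$ therefore gives, for almost every $x\notin2D$,

$$
|T(g)(x)|\lesssim A\|g_1\|_\infty(\rho/d)^{n+L}\prod_{j\ge2}Mg_j(x). \tag{7}
$$

Put $S=\sum_\nu h_\nu\mathbf 1_{D_\nu}$. Then $\int S\lesssim1$ by (6), and $|f_j^\nu|\lesssim S^{1/p_j}$ because $p_j\le1$. Let $D_\nu$ have center $c_\nu$ and radius $\rho_\nu$. For $t\in2^{\mathbb Z}$, define

$$
G_t=\min(1,S/t),\qquad U_t(x)=\sum_{\nu:\ t/2<h_\nu\le t}\big(1+|x-c_\nu|/\rho_\nu\big)^{-n-L}.
$$

If $h_\nu\le t$, then $|f_j^\nu|\lesssim\min(t,S)^{1/p_j}\le t^{1/p_j}G_t$. So (7) gives

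$$
F\lesssim A\sum_{t\in 2^{\mathbb Z}} t^{1/p}\,U_t\,(MG_t)^{m-1}.
$$

For $v>1$, define $u$ by $1/p=1/u+(m-1)/v$. Then $0<u<1$, because $1/p\ge m$. Since $L>n(1/p-m)$, we can fix $v$ so close to $1$ that $u(n+L)>n$. With this choice,

$$
\int U_t^u\lesssim\sum_{\nu:\ t/2<h_\nu\le t}|D_\nu|,\qquad\quad \sum_t t\,G_t^v\lesssim S .
$$

The first bound uses the $u$-triangle inequality. The second comes from the two geometric series over $t\le S$ and $t>S$. Young's inequality and the $L^v$ boundedness of $M$ now give

$$
\int F^p\lesssim A^p\sum_t t\int\big(U_t^u+(MG_t)^v\big)\lesssim A^p\Big(\sum_\nu h_\nu|D_\nu|+\int S\Big)\lesssim A^p .
$$

*Proof of sharpness.* Let $a\in C_c^\infty$ be a nonzero real atom, and set

$$
K(x,y_1,\dots,y_m)=\psi(x)\prod_{j=1}^m a(y_j),\qquad\psi(x)=(1+|x|^2)^{-(mn+L-1)/2}.
$$

On the support of $K$, the sum of distances in (1) is $O(1+|x|)$. Every derivative of $K$ is $O((1+|x|)^{-mn-L+1})$. Hence $K$ is a kernel of order $L-1$.

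Since $\psi\in L^q$, the operator $T(f_1,\dots,f_m)=\psi\prod_j\int af_j$ is bounded from $L^{q_1}\times\dots\times L^{q_m}$ to $L^q$. But $T(a,\dots,a)$ is a nonzero multiple of $\psi$, and $\psi\notin L^p$ because $p(mn+L-1)\le n$. ∎

## Appendix: regrouping an arbitrary sum of atoms

This appendix is not needed above. It shows, by a standard kind of stopping-time grouping, that the form (4) is no deeper than the usual statement of the atomic decomposition. It also lets Section 4 start from arbitrary finite atomic sums, as [GK] does.

**Proposition 4.** *Let $0<r\le1$, and let $\sum_\mu b_\mu$ be a finite sum of nonzero atoms on balls $E_\mu$. Its terms can be grouped into atoms $a_{k,i}$ on balls $D_{k,i}$ such that*

$$
\sum_i|a_{k,i}|\le2^{k+1}\quad\text{for each }k,\qquad\quad\sum_{k,i}2^{kr}|D_{k,i}|\le C_{n,r}\sum_\mu\|b_\mu\|_\infty^r|E_\mu| .
$$

If $b_\mu$ is $\lambda_\mu$ times a normalized $H^r$ atom, the last sum is at most $\sum_\mu|\lambda_\mu|^r$.

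*Proof.* Put $W=\sum_\mu\|b_\mu\|_\infty\mathbf 1_{3E_\mu}$. Give $b_\mu$ and $E_\mu$ the level $k$ determined by $2^k<\inf_{E_\mu}W\le2^{k+1}$. Among the level-$k$ balls containing a point $x$, a smallest one, $E$, lies in the triple of each of them. Therefore

$$
\sum_{\mu\text{ of level }k}|b_\mu(x)|\le\inf_EW\le2^{k+1}.
$$

By the finite Vitali covering lemma, there are disjoint level-$k$ balls, with triples $D_{k,i}$, such that every level-$k$ ball lies in some $D_{k,i}$. Assign each level-$k$ term to one such $D_{k,i}$, and let $a_{k,i}$ be the sum of the terms assigned to it. The first bound follows from the last display. Also $\sum_i|D_{k,i}|\le3^n|\{W>2^k\}|$, so

$$
\sum_{k,i}2^{kr}|D_{k,i}|\le C\int W^r\le 3^nC\sum_\mu\|b_\mu\|_\infty^r|E_\mu|,
$$

with $C=C(n,r)$. ∎
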